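\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\PP}{{\cal P}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Measurability of Averaged Observables in\\
Non-Linear Oscillators and Quantum Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine whether the back-reaction in a continuous measurement of an
averaged observable can be compensated when the system is non-linear.
For an anharmonic oscillator we construct a compensation which reaches
any accuracy and makes no use of the solution of the equations of
motion. For a relativistic field we show that even the exact solution
does not help. If a Wightman field is not a generalized free field,
then the von Neumann measurement of a generic space-time average of it
transmits signals faster than light. Every causal device of a given
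finite size is therefore left with an uncertainty of at least
$\Delta_{min}>0$. The proof is non-perturbative and holds in any number
of dimensions, with a mass gap assumed in two. Thus measurability in
the sense of Bohr and Rosenfeld characterizes the linear fields.
\end{abstract}

\section{Introduction}

A von Neumann measurement displaces a pointer by the value of an
observable \cite{vn}. If the observable is an average over time, the
device disturbs the motion which it is supposed to record. Bohr and
Rosenfeld showed that for the free electromagnetic field the resulting
error is removed by attaching a spring to the device \cite{br}.
Aharonov and Reznik studied the same problem for a non-linear
oscillator \cite{ar}. They found that an exact measurement can be
constructed from the exact solution of the equations of motion, while a
compensation computed in perturbation theory fails beyond a certain
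accuracy. They concluded that precise measurements require the exact
solution. Non-linear fields, which motivated their work, were left
open. Two questions thus remain:
\begin{itemize}
\item Is the exact solution {\it necessary} in order to measure a time
average for a non-linear oscillator with arbitrary accuracy?
\item Is it {\it sufficient} in order to measure a space-time average
$\phi(f)$ of a non-linear field with arbitrary accuracy?
\end{itemize}
We shall show that both answers are negative. The second is our main
result. We prove from the Wightman axioms that {\it all the averages of
a field can be measured exactly, without violating causality, if and
only if its commutator is a c-number}, that is, if and only if it is a
generalized free field. For any other field we obtain a lower bound on
the uncertainty. Unlike the estimate of Ref.~\cite{ar}, it does not
refer to an approximation scheme, and it holds for every causal
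compensation.

The obstruction is of the kind discovered by Sorkin \cite{sorkin}: an
operation in an extended region may carry a signal between two
observers who are spacelike to each other. Local couplings to a probe
never do so \cite{fv,bfr}. For the free field the situation is by now
well understood. Sharp projections of $\phi(f)$ signal \cite{aj}, and so
do measurements of various products of fields \cite{bjk,jubb}. On the
other hand the unitaries $e^{iq\phi(f)}$ and the Gaussian measurements
of $\phi(f)$ are causal \cite{jubb,oeckl}, and can be realized, at least
as limits, by local couplings \cite{mn,spcb,msn}. Less is known in the
presence of interactions. Graham and Rejzner construct measurement
schemes for interacting fields, and compute the observables which they
induce \cite{gr}. Jubb argues that measurements of smeared fields
remain causal when a self-interaction is confined to a compact region
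\cite{jubb}. Our theorem does not cover that model, but it shows that
the conclusion extends to {\it no} Poincar\'e invariant interacting
theory which satisfies our assumptions. A hint of the difficulty
appears already in Ref.~\cite{ar}, where it is noted that the second
order compensation is made local in time by a method which is not
available for fields.

On the mathematical side the closest results known to us are the
classical criteria for a field to be generalized free
\cite{greenberg,robinson,baumann}. Baumann, for example, shows that it
suffices that some multiple commutator be a c-number for all arguments.
Here we are given only the vacuum expectation value of a triple
commutator, and only in the configurations relevant to signalling.

In the next section we define the device and its error. The linear case
is recalled in Section 3, and the non-linear oscillator is treated in
Section 4. In Section 5 we show that causality forces the commutator of
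a measurable field to be a c-number. The minimal uncertainty is derived
in Section 6, and the last section discusses the scope of the results.

\section{The measuring device}

We use the device of Ref.~\cite{ar}. It has an output variable $P$ and
a conjugate variable $Q$, with $[Q,P]=i$, and $Q$ is a constant of
motion. The interaction consists of a coupling to $Q$ and an arbitrary
compensation term. Its net effect, relative to the undisturbed motion
of the system, is a unitary operator $S(Q)$, which we take to be
strongly continuous in the value $q$ of $Q$. The device may have
auxiliary degrees of freedom in a fixed initial state; these will not
be written. We require that
\beq
S(0)=1 ,
\eeq
so that at $Q=0$ the device leaves no trace. This is the case for the
couplings constructed in Ref.~\cite{ar}, where every term contains a
factor $Q$.

Let $X$ be the undisturbed average which we wish to measure. The output
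is shifted by
\beq
S^\dagger PS-P=X+N(Q),\qquad N(q)=-iS^\dagger(q)S'(q)-X .
\eeq
The operator $N$ is the part of the back-reaction which has not been
compensated. Since
\[
\frac{d}{dq'}\,S(q')e^{i(q-q')X}\psi=iS(q')N(q')e^{i(q-q')X}\psi ,
\]
we have
\beq
\bigl\|(S(q)-e^{iqX})\psi\bigr\|\le
|q|\sup_{q'\ {\rm between}\ 0\ {\rm and}\ q}
\bigl\|N(q')e^{i(q-q')X}\psi\bigr\| .
\label{duhamel}
\eeq
In particular, the measurement is exact, $N=0$, only if $S(q)=e^{iqX}$.

A pointer with spread $\Delta P$ has $\Delta Q\ge 1/(2\Delta P)$, and
the compensation has to work over this range of $Q$. For a device which
is meant to operate on a set $\Sigma$ of normalized input states, we
therefore define the total uncertainty as
\beq
\Delta X=\Delta P+\sup_{|q|\le 1/(2\Delta P)}\ \sup_{\psi\in\Sigma}
\|N(q)\psi\| .
\label{total}
\eeq
If the derivative $S'(q)\psi$ does not exist, the error is counted as
infinite. For an uncompensated harmonic oscillator, (\ref{total})
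agrees up to numerical factors with the uncertainty used in
Ref.~\cite{ar}.

\section{The linear case}

Suppose that $X$ is a weighted average of operators whose commutators
are c-numbers. Coupling $Q$ directly to these operators gives a time
ordered exponential, which differs from $e^{iQX}$ only by a phase
quadratic in $Q$. Hence $N(q)$ is a c-number proportional to $q$. The
spring of Bohr and Rosenfeld cancels it, and $\Delta X=\Delta P$ can be
made as small as we please.

This applies to the harmonic oscillator and to generalized free fields.
For the latter,
\beq
e^{-iq\phi(f)}\phi(b)\,e^{iq\phi(f)}=\phi(b)-iq[\phi(f),\phi(b)] .
\eeq
The last term is a c-number, so the measurement does not change the
localization of any observable, and cannot be used for signalling
\cite{jubb}.

\section{The non-linear oscillator}

Let $H=\frac12p^2+V(x)$, where $V$ is a real polynomial which tends to
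$+\infty$ as $|x|\to\infty$. We wish to measure
$\bar x=T^{-1}\int_0^Tx(t)dt$ during the interval $0<t<T$.

The idea, which is that of average Hamiltonian theory \cite{hw}, is to
let the oscillator run over its own history many times while it is
coupled to the device. Let $M$ be an odd integer. Let $\theta(t)$ start
at $\theta(0)=0$ and sweep the interval $[0,T]$ back and forth $M$
times, with slope $\pm M$, so that $\theta(T)=T$. We choose
\beq
H_I=-\frac{1}{T}\,Qx+(\dot\theta(t)-1)H .
\label{sweep}
\eeq
This interaction contains only the Hamiltonian, and no information
about its solutions. We shall show that {\it for every Schwartz wave
function $\psi$,}
\beq
\|N(q)\psi\|\le\frac{c}{M}\,(|q|+q^2)\,e^{c|q|}\,\|K^2\psi\| .
\label{osc}
\eeq
Here $K=H+c_0$ with $V+c_0\ge1$, and $c$ denotes constants which depend
only on $V$ and $c_0$.

We first collect some bounds in the norms
$\|\psi\|_n=\|K^{n/2}\psi\|$. Clearly $\|x\psi\|$ and $\|p\psi\|$ are
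at most $c\|\psi\|_1$. The inequality $K^2\ge(V+c_0)^2-V''/2$ gives
$\|V'\psi\|\le c\|\psi\|_2$. From $[K,x]=-ip$ and
$[K^2,x]=V'-2ipK$ we then obtain
\beq
\|x\psi\|_n\le c\|\psi\|_{n+1}\quad(n=0,1,2),\qquad
\|[K^2,x]\psi\|\le c\|\psi\|_4 ,
\label{norms}
\eeq
where the case $n=1$ follows from the other two by interpolation. The
same bounds hold for $x(t)$, and hence for $\bar x$.

During each sweep the total Hamiltonian is a multiple of a
Schr\"odinger operator with a confining polynomial potential. It
therefore preserves the Schwartz space, on which the following steps
are legitimate. Write the propagator as $e^{-iH\theta(t)}S_t$. Then
\beq
\dot S_t=\frac{iq}{T}\,y(t)S_t,\qquad y(t)=x(\theta(t)),\qquad S_T=S(q),
\eeq
and in particular $S(q)=1$ at $q=0$. The last bound in (\ref{norms})
gives $\frac{d}{dt}\|S_t\psi\|_4^2\le(2c|q|/T)\|S_t\psi\|_4^2$, so that
$\|S_t\psi\|_4\le e^{c|q|}\|\psi\|_4$ for every $M$.

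The average of $y$ over a single sweep is exactly $\bar x$. Hence
$Z(t)=\int_0^t(y-\bar x)dt'$ vanishes at the end of each sweep, and
$\|Z\psi\|_n\le(cT/M)\|\psi\|_{n+1}$ for $n=0,1,2$. The error is
\beq
N(q)=\frac1T\int_0^TS_t^\dagger\,y\,S_t\,dt-\bar x
=\frac1T\int_0^T\Bigl(S_t^\dagger\dot ZS_t
+S_t^\dagger\bar xS_t-\bar x\Bigr)dt .
\eeq
For any operator $O(t)$, the derivative of $S_t^\dagger OS_t$ is
$S_t^\dagger(\dot O+(iq/T)[O,y])S_t$. Using this and
$[\bar x,y]=[\bar x,\dot Z]$, we integrate by parts:
\begin{align}
\int_0^TS_t^\dagger\dot ZS_t\,dt
&=-\frac{iq}{T}\int_0^TS_t^\dagger[Z,y]S_t\,dt ,\\
S_t^\dagger\bar xS_t-\bar x
&=\frac{iq}{T}\,S_t^\dagger[\bar x,Z]S_t
+\frac{q^2}{T^2}\int_0^tS_{t'}^\dagger[[\bar x,Z],y]S_{t'}\,dt' .
\end{align}
Each term on the right contains one factor $Z$ and at most two other
position operators. Inserting the bounds above gives (\ref{osc}).

Thus, for any $\Delta P$ and any set of states with bounded
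$\vev{H^4}$, the total uncertainty tends to $\Delta P$ as $M\to\infty$.
There is no minimal uncertainty. An observable $A(0)$ at an instant can
even be measured exactly. We hold $\theta=0$ for $t<T/2$ while $Q$ is
coupled to $A$, and then let $\theta$ grow with slope 2. The
restriction found in Ref.~\cite{ar} therefore belongs to the
perturbative scheme, and the exact solution is not needed.

The price is that the system is made to evolve faster than it does by
itself. For a relativistic field this would widen the light cone. We
shall now see that no other method can take its place.

\section{The non-linear field}

Let $\phi$ be a hermitian Bose field with finitely many tensor
components, in $d\ge2$ space-time dimensions. We assume the Wightman
axioms \cite{sw} with a unique vacuum $\Omega$, and for $d=2$ also a
mass gap. Test functions are real, smooth and of compact support, with
one component for each component of $\phi$. The polynomials in fields
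smeared inside an open set $O$ form the algebra $\PP(O)$. Brackets
$\vev{\cdots}$ denote vacuum expectation values, and $O_R$ is the open
Euclidean ball of radius $R$ about the origin of space-time.

Consider a device which operates in $O_R$. We call two test functions
$(a,b)$ a {\it Sorkin pair} for $O_R$ if their supports are spacelike
to each other, the support of $a$ lies outside the causal future of
$\bar O_R$, and that of $b$ lies outside its causal past. One observer
can then act with $\phi(a)$ before the measurement, and another can
observe $\phi(b)$ after it, but they must not be able to communicate.
As we shall see in Section 6, an exact measurement of $\phi(f)$
transmits between them, at order $q^2$, a signal proportional to
\beq
\sigma(f;a,b)=\vev{[\phi(a),[\phi(f),[\phi(f),\phi(b)]]]} .
\label{sigma}
\eeq
In the linear case $\sigma$ vanishes. The purpose of this section is to
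prove the converse.

\medskip\noindent
{\bf Theorem 1.} {\it Let $R\ge3r>0$. Suppose that $\sigma(f;a,b)=0$
for all $f$ supported in $O_{3r}$ and all Sorkin pairs for $O_R$. Then
$[\phi(g),\phi(h)]$ is a c-number for all $g,h$ supported in $O_r$.}
\medskip

We use the null coordinates $u=t-x^1$, $v=t+x^1$. Two points with
$\Delta u\,\Delta v<0$ are spacelike, whatever their transverse
coordinates $x_\perp$. Translations are written as
$U(u,v)=e^{i(uE_u+vE_v)}$, where $E_u,E_v\ge0$ by the spectrum
condition. The reflection $j(u,v,x_\perp)=(-u,-v,x_\perp)$ exchanges
the wedges
\beq
W=\{u<0<v\},\qquad W'=\{v<0<u\}.
\eeq
Three standard results will be needed.
\begin{itemize}
\item[(i)] {\it Reeh--Schlieder} \cite{sw}. The space $\PP(O)\Omega$ is
dense for every non-empty open set $O$. A polynomial with bounded
localization which annihilates $\Omega$ vanishes.

\item[(ii)] {\it Bisognano--Wichmann} \cite{bw}; see also
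\cite{casini}. There is an antiunitary involution $J$ with
$J\Omega=\Omega$, $JU(u,v)J=U(-u,-v)$ and $J\phi(f)J=\phi(f^j)$, where
$f^j$ is the reflected test function. Writing $A^j=JAJ$, one has
\beq
\vev{A^jA}\ge0\qquad\hbox{for }A\in\PP(W).
\label{rp}
\eeq

\item[(iii)] {\it Edge of the wedge} \cite{sw}. Let two functions be
holomorphic, one in a product of upper and the other in a product of
lower half-planes, and continuous up to the real boundary. If they agree
on a real open set, they have a common holomorphic extension to a
complex neighborhood of that set.
\end{itemize}

\subsection{An operator and its mirror image}

We first show that an operator can be localized by testing it against
its own reflection. The argument is a variant of the classical fact
that the Laplace transform of a positive measure is singular at its
abscissa of convergence \cite{widder}.

\medskip\noindent
{\bf Lemma 1.} {\it Let $Y(0)\in\PP(W)$, and let $Y(s)$ be its
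translate by $s$ in the coordinate $u$. If $\vev{[Y(s)^j,Y(s)]}=0$ for
$0\le s\le s_0$, then $Y(s_0)$ commutes with $\PP(W')$.}
\medskip

To see this, note that the two functions
\beq
k_+(s+s')=\vev{Y(s')^jY(s)},\qquad k_-(s+s')=\vev{Y(s)Y(s')^j}
\eeq
depend only on $s+s'$. Since $E_u\ge0$, they extend holomorphically to
the upper and lower half-plane respectively, and are bounded there by a
constant $\Gamma$. They agree at negative arguments by locality, and on
$[0,2s_0]$ by assumption. Together they define a function $k(z)$,
holomorphic for $|z|<2s_0$. The $n$-th derivative $Y^{(n)}$ of $Y(s)$
at $s=0$ belongs to $\PP(W)$, and Cauchy's estimate gives
\beq
\vev{(Y^{(n)})^j\,Y^{(n)}}=k^{(2n)}(0)
\le\Gamma\frac{(2n)!}{(2s_0)^{2n}}\le\Gamma\frac{(n!)^2}{s_0^{2n}} .
\eeq

Now let $B\in\PP(W')$. The functions $m_+(s)=\vev{BY(s)}$ and
$m_-(s)=\vev{Y(s)B}$ are also holomorphic in the upper and lower
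half-plane. By locality they agree near $s=0$, and so define a
holomorphic function $m$ there. Since $B^j\in\PP(W)$, we may apply the
Schwarz inequality for the positive form (\ref{rp}):
\beq
|m^{(n)}(0)|=|\vev{BY^{(n)}}|
\le\vev{BB^j}^{1/2}\,\Gamma^{1/2}\,\frac{n!}{s_0^n} .
\eeq
The Taylor series of $m$ thus converges for $|s|<s_0$. It represents
$m_+$ in the upper half of this disc and $m_-$ in the lower half. By
continuity $m_+(s_0)=m_-(s_0)$, that is, $\vev{[B,Y(s_0)]}=0$ for all
$B\in\PP(W')$.

Finally, let $B_1$ be localized in an open subset of $W'$ which is
spacelike to $Y(s_0)$. Then
$\vev{B_1[B,Y(s_0)]}=\vev{[B_1B,Y(s_0)]}=0$, and (i) gives
$[B,Y(s_0)]=0$. This proves the lemma.

\subsection{Two wedges which overlap in a null direction}

A local operator commutes with the fields in two opposite wedges. We
next show that it cannot do much more. The statement is in the spirit
of Borchers' theorem on timelike tubes \cite{borchers1}.

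\medskip\noindent
{\bf Lemma 2.} {\it Let $C$ be a polynomial in smeared fields. Suppose
that, for some $\Lambda_1,\delta>0$, it commutes with all fields in the
two wedges}
\beq
\{u<-\Lambda_1,\ v>-2\delta\},\qquad\{u>\Lambda_1,\ v<2\delta\}.
\label{wedges}
\eeq
{\it Then $C$ is a c-number.}
\medskip

Let $A$ be a polynomial localized in $\{|u|<1,\ |v|<\delta\}$, let
$A(u,v)$ be its translate, and put $\Lambda_2=\Lambda_1+1$. The
functions
\beq
F_+(u,v)=\vev{CA(u,v)},\qquad F_-(u,v)=\vev{A(u,v)C}
\eeq
are holomorphic for ${\rm Im}\,u,{\rm Im}\,v>0$ and for
${\rm Im}\,u,{\rm Im}\,v<0$ respectively. They are continuous up to the
boundary and bounded by a constant $\Gamma$. They agree for
$u<-\Lambda_2$, $v>-\delta$, and for $u>\Lambda_2$, $v<\delta$.

The map $w=-1/u$ preserves both half-planes, and joins these two
regions at $w=0$. Define
\beq
G_\pm(w,v)=w\,F_\pm(-1/w,v),\qquad G_\pm(0,v)=0 .
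\eeq
These functions are continuous up to the boundary, and agree on the
real set
\beq
\{0\le w<1/\Lambda_2,\ v>-\delta\}\ \cup\
\{-1/\Lambda_2<w\le0,\ v<\delta\}.
\label{coincide}
\eeq
This set contains a neighborhood of the origin. By (iii) there is a
common extension $G=\sum_nG_n(w,v)$ near the origin, where $G_n$ is a
homogeneous polynomial of degree $n$.

For every $\rho>0$ the segment $(w,v)=(\zeta,\rho\zeta)$, with $\zeta$
real and $|\zeta|<1/\Lambda_2$, lies in (\ref{coincide}). Hence
$G_\pm(\zeta,\rho\zeta)$ define a single holomorphic function in the
disc $|\zeta|<1/\Lambda_2$, bounded by $\Gamma/\Lambda_2$. Its Taylor
coefficients obey
\beq
|G_n(1,\rho)|\le\Gamma\Lambda_2^{\,n-1}\qquad\hbox{for all }\rho>0 .
\eeq
A polynomial in $\rho$ which is bounded on a half-line is constant.
Therefore $G$ does not depend on $v$, and by analytic continuation
neither does $F_-$. Differentiating at $u=v=0$ gives $\vev{AE_vC}=0$,
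and by (i) it follows that $E_vC\Omega=0$.

The only vectors annihilated by $E_v$ are the multiples of $\Omega$. For
$d=2$ this follows from the mass gap. For $d\ge3$, let $\Phi$ be such a
vector orthogonal to $\Omega$. Its energy-momentum is concentrated on a
single light ray, with the origin removed. An arbitrarily small rotation
moves this ray, and so takes $\Phi$ to an orthogonal vector. By
continuity $\Phi=0$. Thus $C\Omega=\vev{C}\Omega$, and the lemma
follows from (i).

\subsection{The commutator is a c-number}

We can now prove Theorem 1. Let $g$ and $h$ be supported in a ball of
radius $r$. Suppose first that all values of $v$ on the support of $g$
are smaller than those on the support of $h$. Put $s_0=2\sqrt2\,r$ and
$\Lambda=\sqrt2R$, so that $s_0<\Lambda$. Translating both functions,
we may assume that on their supports $0<u<s_0$ and $|x_\perp|<r$, and
that
\beq
v<0\ \hbox{ on }{\rm supp}\,g,\qquad 0<v<s_0\ \hbox{ on }{\rm supp}\,h .
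\eeq
The plane $v=0$ can be placed anywhere in the gap between the supports.
Note that $\phi(g)\in\PP(W')$.

Let $a$ be any test function supported in $\{u<-\Lambda,\ v>0\}$. For
$0\le s\le s_0$, let $a_s$ and $h_s$ be the translates of $a$ and $h$
by $s-s_0$ in the coordinate $u$, and set
\beq
Y(s)=[\phi(a_s),\phi(h_s)] .
\eeq
Then $Y(0)\in\PP(W)$. We apply the hypothesis to
\beq
f=h_s+h_s^j,\qquad b=a_s^j .
\eeq
On the support of $f$ we have $|u|,|v|<s_0$ and $|x_\perp|<r$, so it
lies in $O_{3r}$. The support of $b$ lies in $\{u>\Lambda,\ v<0\}$.
Since $|u|\le\Lambda$ in $\bar O_R$, and $u$ cannot decrease along a
future directed causal curve, $(a_s,b)$ is a Sorkin pair for $O_R$.

The support of $a_s$ is spacelike to those of $b$ and $h_s^j$, and the
support of $b$ is spacelike to that of $h_s$. Hence
$[\phi(f),\phi(b)]=-Y(s)^j$, and this operator commutes with
$\phi(a_s)$. Moreover $[\phi(a_s),\phi(f)]=Y(s)$. The Jacobi identity
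then turns (\ref{sigma}) into
\beq
0=\sigma(f;a_s,b)=\vev{[Y(s)^j,Y(s)]} .
\eeq
By Lemma 1, $Y(s_0)=[\phi(a),\phi(h)]$ commutes with $\phi(g)$. Since
$\phi(a)$ also commutes with $\phi(g)$, a second use of the Jacobi
identity gives
\beq
[\phi(a),C]=0,\qquad C=[\phi(g),\phi(h)] .
\eeq

Now fix the coordinates so that the gap between the supports of $g$ and
$h$ contains $-2\delta\le v\le2\delta$. We have just shown that $C$
commutes with all fields in the first of the wedges (\ref{wedges}), for
a sufficiently large $\Lambda_1$. The pair $(h^j,g^j)$ satisfies the
same assumptions as $(g,h)$, so the same is true of $C^j$. Conjugating
with $J$, we find that $C$ commutes with all fields in the second wedge
as well. By Lemma 2, $C$ is a c-number.

It remains to remove the condition on the supports. Consider the vector
valued distribution
\beq
\Psi(x,y)=[\phi(x),\phi(y)]\Omega-\vev{[\phi(x),\phi(y)]}\Omega ,
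\qquad x,y\in O_r .
\eeq
We have shown that it vanishes wherever $v(x)\ne v(y)$. The direction
of the $x^1$ axis is arbitrary; for $d=2$ we reverse it by passing to
the space-reflected field, which obeys the same assumptions. Since the
null vectors span space-time, $\Psi$ vanishes for $x\ne y$.

On the support of the Fourier transform of $\Psi$, the spectrum
condition bounds the spatial momenta by a multiple of the energies.
After smearing in the two time variables, $\Psi$ is therefore a smooth
function of the space coordinates \cite{borchers2}. This function
vanishes when the two spatial points differ, and hence also when they
coincide. Thus $\Psi=0$, and Theorem 1 follows from (i).

\subsection{Which averages are affected}

Suppose now that $\phi$ is not a generalized free field. Its commutator
then fails to be a c-number in some ball $O_r$. Let $\ell$ be three
times the infimum of these radii. Theorem 1 shows that for any $L>\ell$
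and any $R\ge L$ there is an $f_1$ supported in $O_L$, and a Sorkin
pair for $O_R$, with $\sigma(f_1;a,b)\ne0$.

Such averages are the rule. Fix any test function $f_0$, and let
$f=f_0+F$, where $F$ ranges over the Fr\'echet space of test functions
supported in $\bar O_L$. For a given $R$, the set of $F$ for which
$\sigma(f;a,b)\ne0$ for some Sorkin pair is open. It is also dense,
because $\sigma(f+\epsilon f_1;a,b)$ is a quadratic polynomial in
$\epsilon$ with a non-zero leading coefficient. Intersecting these sets
over all large integers $R$, we conclude from Baire's theorem:

\medskip\noindent
{\bf Corollary.} {\it If $\phi$ is not a generalized free field and
$L>\ell$, then for a dense $G_\delta$ set of functions $F$ the weight
$f=f_0+F$ has the following property. For every $R$ there is a Sorkin
pair for $O_R$ with $\sigma(f;a,b)\ne0$.}
\medskip

We call these weights {\it generic}. They include non-negative ones, as
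we see by taking $f_0\ge0$ strictly positive on $\bar O_L$ and $F$ small.

The length $\ell$ is zero if the field has the time-slice property. By
this we mean that a polynomial which commutes with all fields in some
slab $|t|<\epsilon$ is a c-number. Indeed, suppose that $\ell>0$. By
covariance and locality, $\Psi(x,y)$ then vanishes for
$(x-y)^2<\tau^2$, with some largest $\tau$, $0<\tau<\infty$. Let $g$
and $h$ be concentrated near the points $t=\pm\tau'/2$ of the time
axis, where $0<\tau'<2\tau$. If $a$ is supported in a thin slab about
$t=0$, then $\phi(a)$ has c-number commutators with both $\phi(g)$ and
$\phi(h)$, and therefore commutes with $[\phi(g),\phi(h)]$. The latter
is thus a c-number. By covariance $\Psi$ vanishes for
$(x-y)^2<4\tau^2$, which is a contradiction. For such fields the
corollary applies to averages over arbitrarily small regions.

\section{Break-down of the compensation}

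We now turn the signal (\ref{sigma}) into a bound on the accuracy. For
this purpose the smeared fields must be observables, so we assume that
they have self-adjoint extensions which commute at spacelike
separation. Let $X$, $A$ and $B$ denote the extensions of $\phi(f)$,
$\phi(a)$ and $\phi(b)$.

We call a device in $O_R$ {\it causal} if the following holds for every
Sorkin pair and every value $q$ of $Q$. When the field is prepared in
the state $e^{i\alpha A}\Omega$ and then acted on by $S(q)$, the
distribution of $B$ does not depend on $\alpha$. This is a necessary
condition for the absence of superluminal signals. Nothing else is
assumed about the construction of the device, and it may make full use
of the exact solution of the theory.

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that $\sigma(f;a,b)\ne0$ for some Sorkin
pair for $O_R$. There are constants $\kappa,q_0>0$ and a compact set
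$\Sigma$ of normalized states, all independent of the device, such that
every causal device in $O_R$ obeys}
\beq
\sup_{|q'|\le q}\ \sup_{\psi\in\Sigma}\|N(q')\psi\|\ge\kappa q
\qquad(0<q\le q_0).
\label{noise}
\eeq
{\it Consequently, for every choice of $\Delta P$,}
\beq
\Delta\phi(f)\ \ge\ \Delta_{min}
=\min\bigl(\sqrt{2\kappa},\ \kappa q_0\bigr)>0 .
\label{min}
\eeq

To prove this, note that $A\Omega\ne0$ by (i), and rescale $a$ so that
$\|A\Omega\|=1$. For a bounded real function $D$ of $B$, define
\beq
\xi(q)={\rm Im}\,\bigl(e^{iqX}\Omega,\ De^{iqX}A\Omega\bigr).
\eeq
Both $\Omega$ and $A\Omega$ lie in the domain of every power of $X$.
Hence $\xi$ is smooth, with bounded derivatives, and
\beq
\xi''(0)={\rm Im}\Bigl[\,2(X\Omega,DXA\Omega)-(X^2\Omega,DA\Omega)
-(\Omega,DX^2A\Omega)\Bigr].
\eeq
Take for $D$ the operator $B$ truncated to the spectral interval
$[-n,n]$. As $n\to\infty$ the right hand side tends to
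$\sigma(f;a,b)/2i\ne0$. After a rescaling we can therefore fix $D$ with
$\|D\|\le1$ and $\xi''(0)\ne0$. Put $\kappa=|\xi''(0)|/8$.

Since $A$ and $B$ commute, $\xi(0)=0$, and so
$\xi(q)+\xi(-q)=\xi''(0)q^2+O(q^4)$. There is thus a $q_0>0$ such that
for each $0<q\le q_0$,
\beq
|\xi(\pm q)|\ge2\kappa q^2\quad\hbox{for at least one of the two signs.}
\label{signal}
\eeq

For a causal device, on the other hand, the expectation value of $D$ in
the state $S(q)e^{i\alpha A}\Omega$ is independent of $\alpha$. Its
derivative at $\alpha=0$ gives
\beq
{\rm Im}\,\bigl(S(q)\Omega,\ DS(q)A\Omega\bigr)=0 .
\label{causal}
\eeq
Subtracting this from $\xi(q)$ we obtain
\beq
|\xi(q)|\le\bigl\|(S(q)-e^{iqX})\Omega\bigr\|
+\bigl\|(S(q)-e^{iqX})A\Omega\bigr\| .
\label{distance}
\eeq
Let $\Sigma$ consist of the states $e^{iq'X}\Omega$ and
$e^{iq'X}A\Omega$ with $|q'|\le q_0$. By (\ref{duhamel}), the right
hand side of (\ref{distance}), taken at $\pm q$, is at most $2q$ times
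the supremum in (\ref{noise}). Together with (\ref{signal}) this proves
(\ref{noise}). The definition (\ref{total}) then gives
\beq
\Delta\phi(f)\ge\Delta P+\kappa\min\Bigl(q_0,\frac{1}{2\Delta P}\Bigr),
\eeq
and (\ref{min}) follows.

The back-reaction (\ref{noise}) is linear in $q$, like the one which
the spring removes in the linear case. Here no causal compensation can
remove it. By the corollary, this happens for generic averages of every
field which is not generalized free, and for a device of any finite
size and duration. Together with Section 3, this establishes the
characterization stated in the introduction.

One may also ask whether a device of an entirely different kind,
without a conserved $Q$, could perform the Gaussian measurement of
$\phi(f)$ with resolution $\Delta P$. When the outcome is ignored, this
measurement acts on observables by
\beq
{\cal E}(D)=\int d\mu(q)\,e^{-iqX}De^{iqX},
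\eeq
where $\mu$ is the centered normal distribution with variance
$1/(2\Delta P)^2$. As in (\ref{causal}), the quantity
${\rm Im}(\Omega,{\cal E}(D)A\Omega)$ vanishes for every causal
operation ${\cal E}$ in $O_R$, and therefore for every weak limit of
such operations. For the Gaussian measurement it equals
\beq
\int\xi\,d\mu=\frac{\xi''(0)}{8(\Delta P)^2}+O\bigl((\Delta P)^{-4}\bigr)
\qquad(\Delta P\to\infty).
\eeq
The left hand side is a real analytic function of $\Delta P>0$, and it
is not identically zero. Thus, except possibly for isolated values of
the resolution, the Gaussian measurement can be neither performed nor
approximated by causal operations in $O_R$.

\section{Discussion}

We have found that the knowledge of the exact solution is not what
decides whether an averaged observable can be measured. A non-linear
oscillator can be measured to any accuracy without it. A non-linear
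field has a minimal uncertainty even with it, because the exact
measurement would itself be a superluminal signal. The results of Bohr
and Rosenfeld, and the recent ones on causal Gaussian measurements, are
in this sense confined to linear fields. The theorems apply, in
particular, to the weakly coupled $\phi^4$ theories in two and three
dimensions, which satisfy the Wightman axioms with a mass gap and are
not free \cite{gj}.

Some of the assumptions cannot be dropped. In two dimensions a
non-abelian chiral current has an operator valued commutator. Yet
commutation with $\phi(f)$ does not enlarge the range of $u$ on which
an operator is localized, and so $\sigma=0$. This is why a mass gap was
assumed for $d=2$. The condition $S(0)=1$ restricts us to measurements
of the von Neumann type. Our bound does not concern procedures which
first scramble or destroy the state and only reproduce the statistics,
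such as Vaidman's \cite{vaidman}. For the same reason the uncertainty
(\ref{total}) refers to the worst value of $Q$ in a range around zero,
and not to a mean over one pointer state.

Finally, we have proved the bound for generic weights $f$, and not for
every one. The number $\Delta_{min}$ depends on $f$ and on the size of
the device, and we have shown only that it is positive. Its value in a
given model is determined by correlation functions of the undisturbed
field through $\xi(q)$, and remains to be computed.

\end{document}
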